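\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\htop}{h_{\operatorname{top}}}
\newcommand{\herg}{h^{\operatorname{erg}}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Saturated sets beyond a common hyperbolic rate]
{Entropy of Saturated Sets beyond a Common Hyperbolic Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

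\begin{abstract}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism and $K$ a nonempty compact connected set of invariant measures whose ergodic components are homoclinically related to one saddle. We prove that the saturated set of $K$ satisfies
$$\htop(f,G_K)=\lim_{\eps\to0}\inf\{h_\mu(f,\eps)\mid\mu\in K\},$$
where $h_\mu(f,\eps)$ is the metric entropy at scale $\eps$. No common hyperbolic rate is assumed. The right side equals $\inf_K h_\mu(f)$ when $f$ is $C^\infty$, and can be smaller in every finite regularity.

For $C^\infty$ surface diffeomorphisms we also remove the hypothesis of hyperbolicity: every invariant measure $\mu$ satisfies
$$\htop(f,G_\mu)=\limsup_{\nu\to\mu,\ \nu\ \mathrm{ergodic}}h_\nu(f).$$
An example shows that this number can lie strictly between $0$ and $h_\mu(f)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a continuous self-map $f$ of a compact metric space $(M,d)$. We write $\cM_{inv}(\Gamma,f)$ for the invariant probabilities carried by a set $\Gamma$, and $\cM_{erg}(\Gamma,f)$ for the ergodic ones. The statistics of an orbit are recorded by the empirical measures
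$$\cE_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{f^ix}.$$
Their weak$^*$ accumulation points form a nonempty compact connected set $V(x)\subset\cM_{inv}(M,f)$. The \emph{saturated set} of $K$ is $G_K=\{x\mid V(x)=K\}$, and $G_\mu=G_{\{\mu\}}$ is the set of generic points of $\mu$. Unless $K$ is a single ergodic measure, $G_K$ is null for every invariant measure, and one measures its size by topological entropy.

Bowen \cite{Bowen73} showed that $\htop(f,G_\mu)=h_\mu(f)$ for ergodic $\mu$. Pfister and Sullivan \cite{PS} obtained
\begin{equation}\label{PS}
\htop(f,G_K)=\inf\{h_\mu(f)\mid\mu\in K\}
\end{equation}
for systems with the almost product and uniform separation properties. Liang, Liao, Sun and Tian \cite{LLST} carried \eqref{PS} to nonuniformly hyperbolic diffeomorphisms, for measures sharing a hyperbolic rate. Hou and Tian \cite{HT} proved it for measures carried by an increasing union of horseshoes, assuming uniform separation. Recently Huang, Tian, Wang and Zhao \cite{HTWZ} proved it for generic Lorenz and singular hyperbolic attractors, using asymptotic entropy expansiveness and approximation by horseshoes. They also found such attractors with a measure of positive entropy that has no generic point.

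Each of these proofs of \eqref{PS} needs two things: a way to glue orbits, and a single scale at which nearly all the entropy of all the measures is visible. We determine what happens without the second, in any dimension. For generic points of smooth surface diffeomorphisms we dispense with the first as well.

We now state the results. From here on $M$ is a closed connected Riemannian manifold and $f$ is a $C^{1+\alpha}$ diffeomorphism. An ergodic measure is \emph{hyperbolic} if it has Lyapunov exponents of both signs and none equal to zero. A \emph{saddle} is a periodic orbit whose measure is hyperbolic. The setting of \cite{LLST} is the following.

\begin{Def}\label{Pesin}
Fix $\beta_1,\beta_2\gg\epsilon>0$. The Pesin block $\Lambda_l$ is the compact set of points $x$ whose orbit has an invariant splitting $E^s\oplus E^u$ such that, for $t\in\mathbb Z$ and $n\ge1$,
$$\|Df^n|E^s_{f^tx}\|\le e^{\epsilon(l+|t|)-(\beta_1-\epsilon)n},\qquad
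\|Df^{-n}|E^u_{f^tx}\|\le e^{\epsilon(l+|t|)-(\beta_2-\epsilon)n},$$
and $\tan\angle(E^s_{f^tx},E^u_{f^tx})\ge e^{-\epsilon(l+|t|)}$. For an ergodic hyperbolic measure $\omega$ with no exponent in $(-\beta_1,\beta_2)$, put $\tL_l=\supp(\omega|_{\Lambda_l})$ and $\tL=\bigcup_l\tL_l$. A set $K$ of measures has a \emph{common hyperbolic rate} if $\mu(\tL_l)\to1$ uniformly in $\mu\in K$.
\end{Def}

It is proved in \cite{LLST} that $\htop(f,G_\mu)=h_\mu(f)$ for $\mu\in\cM_{inv}(\tL,f)$, and that \eqref{PS} holds when $K$ has a common hyperbolic rate.

\begin{Def}
An ergodic hyperbolic measure $\nu$ is \emph{related} to a saddle $\cO$, written $\nu\sim\cO$, if for $\nu$-almost every $x$ the manifolds $W^u(x)$ and $W^s(x)$ have transverse intersections with $W^s(\cO)$ and $W^u(\cO)$ respectively. Let $\cM(\cO)$ be the set of invariant measures almost all of whose ergodic components are hyperbolic and related to $\cO$. For any invariant $\mu$ put
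$$h_\mu(f,\eps)=\inf\{h_\mu(f,\xi)\mid\diam\xi\le\eps,\ \mu(\partial\xi)=0\},$$
where $\xi$ runs over finite Borel partitions. This increases to $h_\mu(f)$ as $\eps\to0$.
\end{Def}

Every set $\cM_{inv}(\tL,f)$ lies in some $\cM(\cO)$ (Lemma \ref{inclusion}). In $\cM(\cO)$ the exponents may come arbitrarily close to zero. We denote the tail entropy of $f$ by $h^*(f)$.

\begin{Thm}\label{main}
For every saddle $\cO$ and every nonempty compact connected $K\subset\cM(\cO)$, the set $G_K$ is nonempty and
$$\htop(f,G_K)=\lim_{\eps\to0}\inf\{h_\mu(f,\eps)\mid\mu\in K\}.$$
In particular $\htop(f,G_\mu)=h_\mu(f)$ for all $\mu\in\cM(\cO)$. The two sides of \eqref{PS} differ by at most $h^*(f)$, and they are equal if $f$ is $C^\infty$.
\end{Thm}

The limit and the infimum do not commute in general. Thus the rate hypothesis cannot simply be deleted from the theorem of \cite{LLST}.

\begin{Thm}\label{example r}
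For every integer $r\ge2$ there are a $C^r$ diffeomorphism of the sphere, an ergodic hyperbolic measure $\omega$, and a nonempty compact connected $K\subset\cM_{inv}(\tL,f)$ such that
$$\htop(f,G_K)=0<\inf\{h_\mu(f)\mid\mu\in K\}.$$
\end{Thm}

On surfaces we can treat arbitrary invariant measures. Let $D$ be a metric for the weak$^*$ topology, and put
$$\herg_\mu(f)=\lim_{\delta\to0}\sup\{h_\nu(f)\mid\nu\in\cM_{erg}(M,f),\ D(\nu,\mu)<\delta\}.$$
Here $\sup\emptyset=0$, and the empty set has entropy $0$.

\begin{Thm}\label{surface}
Let $f$ be a $C^\infty$ diffeomorphism of a closed surface. For every $\mu\in\cM_{inv}(M,f)$,
$$\htop(f,G_\mu)=\herg_\mu(f).$$
\end{Thm}

\begin{Thm}\label{surface set}
Let $f$ be a $C^\infty$ diffeomorphism of a closed surface and $K\subset\cM_{inv}(M,f)$. Suppose that almost every ergodic component of each $\mu\in K$ has positive entropy. Then either $G_K=\emptyset$ or \eqref{PS} holds.
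\end{Thm}

One might hope that on surfaces \eqref{PS} holds whenever $G_K\neq\emptyset$, or at least whenever $G_K$ has positive entropy. This fails already for a single measure.

\begin{Thm}\label{example infty}
There are a $C^\infty$ diffeomorphism of the sphere and an invariant measure $\mu$ with
$$0<\htop(f,G_\mu)<h_\mu(f).$$
\end{Thm}

We do not obtain a formula for a general set $K$ on a surface outside the cases of Theorems \ref{main}, \ref{surface} and \ref{surface set}.

The proof of Theorem \ref{main} follows the gluing scheme of \cite{PS,LLST}, with the nested horseshoes of \cite{HT}, while keeping track of the scale. Entropy at scale $\eps$ was used for saturated sets by Yuan \cite{Yuan} and by Ji, Li and Yang \cite{JLY}, who study metric mean dimension under specification-type hypotheses. The main new argument is the upper bound in Theorem \ref{surface}. It combines Yomdin's theory with the $su$-quadrilaterals of Buzzi, Crovisier and Sarig \cite{BCS} to glue orbit segments about whose hyperbolicity nothing is known. The small oscillations in Theorem \ref{example r} are a device of Misiurewicz \cite{Mis}; see also \cite{DN,Buzzi14}.

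\section{Tools from nonuniformly hyperbolic dynamics}

We write $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$, and $B_n(x,\eps)$ for the closed $d_n$-ball. Two points are $(n,\eps)$-separated if $d_n(x,y)>\eps$. We take
$$D(\mu,\nu)=\sum_{i\ge1}2^{-i}\Big|\int\varphi_i\,d\mu-\int\varphi_i\,d\nu\Big|,$$
where the $\varphi_i:M\to[0,1]$ are $1$-Lipschitz and span a dense subspace of $C^0(M)$. Thus $D$ comes from a norm, $D\le1$, and $D(\cE_n(x),\cE_n(y))\le d_n(x,y)$.

\subsection{Homoclinic relations}
We use the following facts from \cite[Section 2]{BCS}. Every ergodic hyperbolic measure is related to a saddle. The relation extends to an equivalence relation between such measures, defined by transverse intersections in both directions between the invariant manifolds of two sets of positive measure. If $\nu\sim\cO$, then by the inclination lemma $W^s_{\loc}(y)$ and $W^u_{\loc}(y)$ are $C^1$ limits of discs in $W^s(\cO)$ and $W^u(\cO)$, for $\nu$-almost every $y$.

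\begin{Lem}\label{inclusion}
If $\omega\sim\cO$, then $\cM_{inv}(\tL,f)\subset\cM(\cO)$.
\end{Lem}
\begin{proof}
Let $\nu$ be ergodic with $\nu(\tL_l)>0$, and take $x\in\supp(\nu|_{\tL_l})$. Each neighborhood of $x$ meets $\Lambda_l$ in a set of positive measure for both $\nu$ and $\omega$. On $\Lambda_l$ the local invariant manifolds have uniform size and vary continuously. Hence the stable and unstable manifolds of any two points of $\Lambda_l$ near $x$ intersect transversally, and $\nu\sim\omega$.
\end{proof}

\subsection{Horseshoes}
A \emph{horseshoe} is a transitive, locally maximal, totally disconnected hyperbolic set. It is related to $\cO$ if its periodic orbits are. We need Katok's construction in the following form; see \cite{Katok}, \cite[Sections S.4, S.5]{KM}, and \cite[Section 2]{BCS} for the homoclinic relation.

\begin{Thm}[Katok]\label{Katok}
Let $\nu\sim\cO$ be ergodic and $\eta>0$. There is a compact set $P$ with $\nu(P)>0$ and the following property. If $m$ is large and $E\subset P\cap f^{-m}P$ is nonempty and $(m,3\eta)$-separated, then there is a horseshoe related to $\cO$ in which every concatenation of the segments $(x,\dots,f^{m-1}x)$, $x\in E$, is $\eta$-shadowed by an orbit.
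\end{Thm}

Finitely many horseshoes related to $\cO$ lie, together with $\cO$, in a single horseshoe. Indeed, adding transverse heteroclinic orbits gives a chain transitive, totally disconnected hyperbolic set, and such a set extends to a locally maximal one \cite{Anosov}.

Fix $p\in\cO$, of period $l_0$. For a horseshoe $X\ni p$ let $X^0$ be the closure of $W^u(p)\cap X$. Then $X=\bigcup_{0\le i<l_0}f^iX^0$ and $f^{l_0}|X^0$ is mixing. By Bowen's specification theorem \cite{Bowen71}, each $\eta>0$ has a \emph{gap} $T\in l_0\mathbb N$: any finitely many orbit segments that start in $X^0$ and have lengths in $l_0\mathbb N$, placed $T$ steps apart, are $\eta$-shadowed by a point of $X^0$.

\subsection{Smooth surface diffeomorphisms}
In this subsection $f$ is $C^\infty$ and $M$ is a surface, embedded isometrically in a Euclidean space. By Ruelle's inequality, ergodic measures of positive entropy are hyperbolic.

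Given $r$, a \emph{unit cube} is a $C^r$ map $\sigma:[0,1]^j\to M$, $j\in\{1,2\}$, whose derivatives of orders $1,\dots,r$ have norm at most $1$. For $j=1$ we say \emph{unit curve}. We use the same letter for a cube and its image.

\begin{Thm}[Yomdin, Gromov \cite{Yomdin,Gromov}; see also \cite{Buzzi97}]\label{Yomdin}
For every $\gamma>0$ there are $r$ and $\eps_0>0$, and for every $\eta>0$ a constant $C$, with the following property. For any unit cube $\sigma$, any $x\in M$ and any $n$, the set $\sigma\cap B_n(x,\eps_0)$ is covered by at most $Ce^{\gamma n}$ cubes $\sigma'\subset\sigma$, of the same dimension, such that $f^i\circ\sigma'$ is a unit cube of diameter at most $\eta$ for $0\le i\le n$.
\end{Thm}

The bound on the diameters follows from the usual statement by one further affine subdivision, which changes only $C$.

\begin{Thm}[Buzzi, Crovisier, Sarig]\label{BCS}$ $
\begin{enumerate}
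\item For each $\chi>0$ there are finitely many saddles such that every ergodic measure of entropy greater than $\chi$ is related to one of them.
\item Let $X$ be an infinite horseshoe. If a $C^\infty$ curve meets $W^s_{\loc}(y)$ for all $y$ in a nonempty open subset of $X$, then it meets one of these leaves transversally.
\end{enumerate}
\end{Thm}

Part (1) follows from \cite[Theorem 1]{BCS}. Part (2) follows from the dynamical Sard theorem \cite[Theorem 4.2]{BCS}, by which the leaves met non-transversally have transverse Hausdorff dimension zero.

\section{Entropy of noncompact sets}

For $E\subset M$, let $\htop(E;\eps)$ be the infimum of the numbers $t\geq0$ such that, for every $N$, there are countable covers of $E$ by balls $B_{m_i}(x_i,\eps)$ with $m_i\ge N$ and $\sum_ie^{-tm_i}$ arbitrarily small. Bowen's entropy \cite{Bowen73} is $\htop(f,E)=\lim_{\eps\to0}\htop(E;\eps)$.

Put $h^*(f,\eps)=\sup_x\htop(f,\bigcap_nB_n(x,\eps))$ and $h^*(f)=\lim_{\eps\to0}h^*(f,\eps)$. By \cite[Theorem 3.5]{Bowen72},
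\begin{equation}\label{tail}
h_\mu(f)\le h_\mu(f,\xi)+h^*(f,\eps)\qquad\text{whenever }\diam\xi\le\eps.
\end{equation}
By \cite{Buzzi97}, $h^*(f)=0$ if $f$ is $C^\infty$.

The \emph{$\xi$-word} of $x$ on an interval of times is the list of atoms of $\xi$ that its orbit visits at those times. The next lemma is standard.

\begin{Lem}\label{words}
Let $\mu(\partial\xi)=0$ and $t>h_\mu(f,\xi)$. There is $\delta>0$ such that, for all large $n$, the points with $D(\cE_n(x),\mu)\le\delta$ have at most $e^{tn}$ $\xi$-words on $[0,n)$.
\end{Lem}
\begin{proof}
Otherwise there are $n_i\to\infty$ and sets $E_i$ of more than $e^{tn_i}$ points with distinct words, such that the averages $m_i$ of $\cE_{n_i}(x)$ over $x\in E_i$ tend to $\mu$. As in Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{Walters},
$$t\le\frac{\log\sharp E_i}{n_i}\le\frac1lH_{m_i}\Big(\bigvee_{j<l}f^{-j}\xi\Big)+\frac{2l}{n_i}\log\sharp\xi.$$
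Letting $i\to\infty$ and then $l\to\infty$ gives $t\le h_\mu(f,\xi)$, a contradiction.
\end{proof}

\begin{Prop}\label{upper}
For any nonempty $K\subset\cM_{inv}(M,f)$ and $\eps>0$,
$$\htop(G_K;\eps)\le\inf\{h_\mu(f,\eps)\mid\mu\in K\}.$$
\end{Prop}
\begin{proof}
Take $\mu\in K$ and $t'>t>h_\mu(f,\eps)$. Choose $\xi$ of diameter at most $\eps$ to which Lemma \ref{words} applies. Each $x\in G_K$ has $D(\cE_n(x),\mu)\le\delta$ for infinitely many $n$. So for large $N$ we can cover $G_K$ using at most $e^{tn}$ balls $B_n(\cdot,\eps)$ for each $n\ge N$. Finally $\sum_{n\ge N}e^{(t-t')n}\to0$.
\end{proof}

Theorems \ref{main} and \ref{surface} will follow from this proposition and the next two statements.

\begin{Thm}\label{gluing}
Let $\mu_k\in\cM(\cO)$ satisfy $D(\mu_k,\mu_{k+1})\to0$, and let $K$ be the set of accumulation points of $(\mu_k)$. Then $G_K\ne\emptyset$, and for every $\eps>0$,
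$$\htop(f,G_K)\ge\liminf_{k\to\infty}h_{\mu_k}(f,\eps).$$
\end{Thm}

\begin{Thm}\label{closing}
If $f$ is a $C^\infty$ surface diffeomorphism, then $\htop(f,G_\mu)\le\herg_\mu(f)$ for every invariant measure $\mu$.
\end{Thm}

\begin{Rem}
In Theorem \ref{gluing} the set $K$ need not lie in $\cM(\cO)$. Its members may have zero exponents.
\end{Rem}

\section{Proofs of Theorem \ref{main} and Theorem \ref{gluing}}

For a partition $\xi$ put $\partial_\rho\xi=\{x\mid d(x,M\setminus\xi(x))\le\rho\}$. We first find a scale $\rho$ that serves all measures at once.

\begin{Lem}\label{thin}
Given $\eps,\gamma>0$, there is $\rho>0$ such that every probability $\mu$ admits a partition $\xi$ with $\diam\xi\le\eps$, $\mu(\partial\xi)=0$ and $\mu(\partial_\rho\xi)\log\sharp\xi\le\gamma$.
\end{Lem}
\begin{proof}
Cover $M$ by balls $B(x_i,\eps/4)$, $1\le i\le N$. For $a\in[\eps/4,\eps/2]$ let $\xi_a$ consist of the sets $B(x_i,a)\setminus\bigcup_{j<i}B(x_j,a)$. Then $\partial_\rho\xi_a$ lies in $\bigcup_i\{x\mid|d(x,x_i)-a|\le\rho\}$. The mean over $a$ of the measure of this union is at most $8N\rho/\eps$. Also $\mu(\partial\xi_a)=0$ for all but countably many $a$. It suffices to take $8N\rho\log N<\gamma\eps$.
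\end{proof}

\begin{Lem}\label{scale}
Let $\nu\sim\cO$ be ergodic, $\xi$ a partition and $\rho,\delta>0$. Put
$$F(\nu)=h_\nu(f,\xi)-\nu(\partial_\rho\xi)\log\sharp\xi.$$
There is a horseshoe related to $\cO$ which, for every large $n$, contains an $(n,\rho/2)$-separated set of at least $e^{n(F(\nu)-\delta)}$ points, all satisfying $D(\cE_n(x),\nu)<\delta$.
\end{Lem}
\begin{proof}
Take $P$ from Theorem \ref{Katok} with $\eta<\min\{\rho,\delta\}/4$. By ergodicity, $\nu(P\cap f^{-m}P)>\nu(P)^2/2$ for infinitely many $m$. For large such $m$, the Birkhoff and Shannon--McMillan--Breiman theorems give $A\subset P\cap f^{-m}P$ with $\nu(A)>\nu(P)^2/4$ such that each $x\in A$ satisfies:
\begin{itemize}
\item $D(\cE_m(x),\nu)<\delta/4$;
\item the atom of $\bigvee_{j<m}f^{-j}\xi$ containing $x$ has measure at most $e^{-m(h_\nu(f,\xi)-\delta/4)}$;
\item the number $b(x)$ of times $j<m$ with $f^jx\in\partial_\rho\xi$ obeys
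$$b(x)\log\sharp\xi\le m\big(\nu(\partial_\rho\xi)\log\sharp\xi+\delta/4\big).$$
\end{itemize}
The points of $B_m(x,\rho)$ have at most $(\sharp\xi)^{b(x)}$ words on $[0,m)$. Hence $\nu(A\cap B_m(x,\rho))\le e^{-m(F(\nu)-\delta/2)}$ for $x\in A$. A maximal $(m,\rho)$-separated set $E\subset A$ therefore has at least $e^{m(F(\nu)-3\delta/4)}$ points, if $m$ is large.

Apply Theorem \ref{Katok} to $E$, and take one shadowing point for each choice of the first $\lfloor n/m\rfloor$ segments. For large $n$ these points have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gluing}]
Fix $\eps,\gamma>0$ and put $s=\liminf_kh_{\mu_k}(f,\eps)-2\gamma$. Lemma \ref{thin} gives one $\rho$, and a partition $\xi_k$ for each $\mu_k$. Let $F_k$ be the function of Lemma \ref{scale} for $\xi_k$ and $\rho$. Its integral over the ergodic decomposition of $\mu_k$ is at least $h_{\mu_k}(f,\eps)-\gamma$. After dropping finitely many terms, this exceeds $s$ for all $k$.

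By the law of large numbers, sampling the ergodic decomposition gives ergodic measures $\nu_{k,1},\dots,\nu_{k,p_k}\sim\cO$ with
$$D\Big(\frac1{p_k}\sum_j\nu_{k,j},\mu_k\Big)<\frac1k,\qquad\frac1{p_k}\sum_jF_k(\nu_{k,j})>s.$$
Apply Lemma \ref{scale} to each of them, with small $\delta$. Choose horseshoes $\cO\subset X_1\subset X_2\subset\cdots$ such that $X_k$ contains those obtained at level $k$. Put $\eta_k=2^{-k}\rho/16$, and let $T_k$ be a gap for $X_k$ and $\eta_k$.

For a large $n_k\in l_0\mathbb N$ with $n_k\ge kT_k$, there are nonempty $(n_k,\rho/2)$-separated sets $E_{k,j}\subset X_k^0$ such that
$$D(\cE_{n_k}(x),\nu_{k,j})<\frac1k\ \text{ on }E_{k,j},\qquad\prod_j\sharp E_{k,j}\ge e^{sL_k},$$
where $L_k=p_k(n_k+T_k)$. To place the sets in $X_k^0$, take those of Lemma \ref{scale} for the length $n_k-l_0$, keep their largest part lying in one $f^iX_k^0$ with $0\le i<l_0$, and apply $f^{-i}$.

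A \emph{block of level $k$} is an element of $\prod_jE_{k,j}$. We read it as $p_k$ orbit segments of length $n_k$, each preceded by a gap $T_k$, so it lasts $L_k$ steps. Choose integers $N_k$ inductively so that $M_k=\sum_{i\le k}N_iL_i$ satisfies
\begin{equation}\label{growth}
M_{k-1}+L_{k+1}\le M_k/k.
\end{equation}
Let $\Sigma$ be the set of sequences consisting of $N_1$ blocks of level $1$, then $N_2$ blocks of level $2$, and so on.

Given $w\in\Sigma$, specification provides successively points $z_k\in X_k^0$ that $\eta_k$-shadow first the orbit of $z_{k-1}$ on $[0,M_{k-1})$ and then the blocks of level $k$ of $w$. Let $z(w)$ be an accumulation point of $(z_k)$. It shadows the blocks of level $k$ within $\sum_{i\ge k}\eta_i=2\eta_k\le\rho/16$.

Along a block of level $k$, the empirical measure of $z(w)$ is within $2\eta_k+3/k$ of $\mu_k$. Let $M_k\le m<M_{k+1}$. By \eqref{growth}, complete blocks of levels $k$ and $k+1$ fill all of $[0,m)$ except for at most $m/k$ steps. Thus
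$$D(\cE_m(z(w)),\mu_k)\le2\eta_k+\frac4k+D(\mu_k,\mu_{k+1})\longrightarrow0,$$
and $z(w)\in G_K$.

For the entropy we may assume $s>0$. Give $\Sigma$ the product of the uniform measures. If $w$ and $w'$ differ in a block completed by time $m$, then $d_m(z(w),z(w'))>3\rho/8$. So for $M_k\le m<M_{k+1}$ and any $y$, the sequences with $z(w)\in B_m(y,\rho/8)$ lie in a cylinder of measure at most
$$e^{-s(m-L_{k+1})}\le e^{-s(1-1/k)m}.$$
Consequently, for $t<s$, every cover of $G_K$ by balls $B_{m_i}(y_i,\rho/8)$ with all $m_i$ large has $\sum_ie^{-tm_i}\ge1$. Hence $\htop(f,G_K)\ge s$, and $\gamma$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $K$ is compact and connected, it contains a sequence with $D(\mu_k,\mu_{k+1})\to0$ that accumulates at every point of $K$. Theorem \ref{gluing} and Proposition \ref{upper} give the formula. The other assertions follow from $h_\mu(f,\eps)\uparrow h_\mu(f)$ and \eqref{tail}.
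\end{proof}

\section{Proofs of Theorems \ref{surface}, \ref{surface set} and \ref{closing}}

In this section $f$ is a $C^\infty$ surface diffeomorphism. The idea is to replace stable and unstable manifolds by continua (compact connected sets) whose future, or past, follows a given orbit segment. We first prove that suitably placed continua must meet after a bounded time. We then produce many of them by counting.

\subsection{Crossing of continua}
The following is a variant of the $su$-quadrilaterals of \cite{BCS}, and Lemmas \ref{grids} and \ref{connect} adapt arguments of that paper.

\begin{Def}
An \emph{$\cO$-grid} is a closed topological disc with continuous coordinates $(u,v)\in[-3,3]^2$, in which the segments $u=\pm1,\pm2$ are compact arcs of $W^s(\cO)$ and the segments $v=\pm1,\pm2$ are compact arcs of $W^u(\cO)$. Put $Q=(-2,2)^2$. Let $\partial^sQ$ be the union of its closed vertical sides and $\partial^uQ$ the union of its closed horizontal sides. The \emph{core} is $(-\frac12,\frac12)^2$. A continuum in $\overline Q$ is \emph{horizontal} if it meets both $\{|u|\le\frac34\}$ and $\{|u|\ge\frac32\}$.
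\end{Def}

We use two facts of plane topology. A continuum meeting both boundary lines of a strip has a subcontinuum joining them inside the strip. Two continua in a rectangle, one joining left to right and the other bottom to top, must intersect.

\begin{Lem}\label{grids}
If $\nu\sim\cO$ is ergodic with positive entropy, then $\nu$-almost every point lies in the cores of arbitrarily small $\cO$-grids.
\end{Lem}
\begin{proof}
In a small piece of a Pesin block, the local stable manifolds are nearly parallel $C^1$ graphs. They vary continuously and are pairwise disjoint or equal, so they are ordered along a transversal. Keep those that are $C^1$ limits of arcs of $W^s(\cO)$. Each is $\nu$-null, since $\nu$ has no atoms. All but countably many points of a subset of $\mathbb R$ are accumulated by that subset from both sides. So the leaf of almost every $z$ is accumulated from both sides by these leaves, and hence by arcs of $W^s(\cO)$. The same holds for unstable leaves.

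Choose two disjoint stable arcs on each side of $z$, and likewise two unstable arcs on each side, all very near $z$. Each stable arc crosses each unstable arc once near $z$, and transversally. This gives a small grid with $z$ in its core.
\end{proof}

\begin{Lem}\label{inclination}
Fix an $\cO$-grid, a compact arc $\alpha\subset W^u(\cO)$ and $\zeta>0$. There is $T$ such that for each horizontal continuum $\Gamma$, some $f^t\Gamma$ with $0\le t\le T$ contains a continuum within Hausdorff distance $\zeta$ of $\alpha$.
\end{Lem}
\begin{proof}
By symmetry we consider the continua that meet $\{u\ge\frac32\}$. By the Hartman--Grobman theorem, a point of $\cO$ has a neighborhood $N$ with coordinates $(u',v')\in[-1,1]^2$ in which a power $f^l$ is $(u',v')\mapsto(2u',v'/2)$. Choose $t_0\geq 0$ so that $f^{t_0}$ maps the segment $u=1$ into $\{0\}\times(-1,1)$.

For small $c$, the map $f^{t_0}$ sends $[1-c,1+c]\times[-2,2]$ into $N$, and sends its vertical sides to opposite sides of $\{u'=0\}$. Since $\Gamma$ crosses this rectangle, $f^{t_0}\Gamma$ contains a continuum in $N$ meeting $\{u'\le-c'\}$ and $\{u'\ge c'\}$, with $c'>0$ independent of $\Gamma$. If $2^{-j}<c'$, it follows that $f^{t_0+jl}\Gamma$ contains a continuum crossing $[-1,1]\times[-2^{-j},2^{-j}]$ from left to right.

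Write $\alpha=f^{t_1}(I\times\{0\})$ with $I\subset[-1,1]$ and $t_1\ge0$. Take a subcontinuum crossing $I\times[-2^{-j},2^{-j}]$ and apply $f^{t_1}$. For a large $j$, independent of $\Gamma$, the result is $\zeta$-close to $\alpha$.
\end{proof}

\begin{Lem}\label{connect}
Consider an $\cO_1$-grid and an $\cO_2$-grid, possibly equal, both disjoint from $\cO_1\cup\cO_2$. Suppose that some forward orbit visits both cores infinitely often. Then $W^u(\cO_1)$ contains a compact arc in $Q_2$ joining $\{|u|\le\frac12\}$ to $\{|u|=\frac74\}$.
\end{Lem}
\begin{proof}
The sets $f^t(\partial^sQ_1)$ approach $\cO_1$, and the sets $f^{-t}(\partial^uQ_2)$ approach $\cO_2$. So we can choose $t$ such that $f^tQ_1$ meets the second core and
$$f^t(\partial^sQ_1)\cap\overline{Q_2}=\emptyset,\qquad f^t(\overline{Q_1})\cap\partial^uQ_2=\emptyset.$$
The rectangle $[-\frac12,\frac12]\times[-2,2]$ of the second grid meets both $f^tQ_1$ and its complement. Hence it meets $f^t(\partial Q_1)$, necessarily in the image of a horizontal side. That image is an arc of $W^u(\cO_1)$ which avoids $\partial^uQ_2$ and ends outside $\overline{Q_2}$. It contains the required arc.
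\end{proof}

For an invariant measure $\mu$, let $\mu_+\le\mu$ be the part of its ergodic decomposition formed by the components of positive entropy.

\begin{Prop}\label{crossing}
Suppose $G_\mu\ne\emptyset$ and let $\kappa>0$. There is a compact set $Z$ with $\mu_+(M\setminus Z)<\kappa$ such that for each $\rho>0$ one can find
\begin{itemize}
\item an open set $U\supset Z$ and an integer $T$,
\item finite unions $\Delta^s$ and $\Delta^u$ of compact arcs in stable, respectively unstable, manifolds of saddles,
\end{itemize}
with the following property. If continua $\Gamma^u,\Gamma^s$ of diameter at least $\rho$ both meet $U$, and $\Gamma^u\cap\Delta^u=\Gamma^s\cap\Delta^s=\emptyset$, then $f^t\Gamma^u\cap\Gamma^s\ne\emptyset$ for some $0\le t\le T$.
\end{Prop}
\begin{proof}
There are countably many saddles, and $\mu_+$ has no atoms. By Lemma \ref{grids} we can choose finitely many saddles and a compact $Z\subset\supp\mu$ disjoint from them, with $\mu_+(M\setminus Z)<\kappa$, such that each point of $Z$ lies in the cores of arbitrarily small grids of these saddles. Cover $Z$ by finitely many cores that meet $Z$, from grids of diameter less than $\rho$ that avoid the chosen saddles. Let $U$, $\Delta^s$, $\Delta^u$ be the unions of the cores, of the $\partial^sQ$ and of the $\partial^uQ$. A point of $G_\mu$ visits every core infinitely often, so Lemma \ref{connect} applies to each pair of grids.

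Suppose $\Gamma^u$ meets the core of $Q_1$ and $\Gamma^s$ meets that of $Q_2$. The component of $\Gamma^u\cap\overline{Q_1}$ through a point of the core reaches $\partial Q_1$ and avoids $\partial^uQ_1$, so it is horizontal. Similarly $\Gamma^s$ contains a continuum in $\overline{Q_2}$ joining the core to a horizontal side, say $v=2$.

Apply Lemma \ref{inclination} to the arc of Lemma \ref{connect}. After a bounded time, the image of $\Gamma^u$ contains a horizontal continuum of the second grid. Apply Lemma \ref{inclination} again, to the arc $[-\frac52,\frac52]\times\{1\}$ of that grid. After a further bounded time, the image crosses $[-2,2]\times[\frac12,2]$ from left to right. But $\Gamma^s$ crosses this rectangle from bottom to top.
\end{proof}

\subsection{Proof of Theorem \ref{closing}}
We may assume $\htop(f,G_\mu)>0$. Then $G_\mu\ne\emptyset$, and $h_\mu(f)>0$ by Proposition \ref{upper}. Put
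$$\cG_n(\delta)=\{x\mid mD(\cE_m(x),\mu)\le\delta n\ \text{ for }1\le m\le n\}.$$
Let $S_n(\delta,\eps)$ be the largest size of an $(n,\eps)$-separated subset of $\cG_n(\delta)$, and define
$$s(\eps)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log S_n(\delta,\eps),\qquad s=\lim_{\eps\to0}s(\eps)\le\htop(f).$$
Each point of $G_\mu$ lies in $\cG_n(\delta)$ for all large $n$. The covering argument of Proposition \ref{upper} therefore gives $\htop(f,G_\mu)\le s$. We shall prove $s\le\herg_\mu(f)$.

\medskip\noindent\textbf{Choice of constants.}
Put $H=\htop(f)+1$ and $J=\lceil12H/s\rceil$. Fix an integer $q>2J+2$ and put $\gamma=\min\{s/(20q),1/3\}$. Take $r$ and $\eps_0$ from Theorem \ref{Yomdin}. Choose $\eps<\eps_0/2$ with $s(\eps)>s-\gamma$, and a partition $\xi$ with $\diam\xi\le\eps$ and $\mu(\partial\xi)=0$.

Take $Z$ from Proposition \ref{crossing}, for a small $\kappa$ specified below. Shrinking $Z$ slightly, we may assume that it avoids $\partial\xi$. Choose $\rho<\frac13\diam M$ with $Z\cap\partial_{6\rho}\xi=\emptyset$, and obtain $U,T,\Delta^s,\Delta^u$. Let $W\subset U$ be a closed neighborhood of $Z$ with $\mu(\partial W)=0$ and $W\cap\partial_{5\rho}\xi=\emptyset$. Put
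$$\xi'=\{W\}\cup\{A\setminus W\mid A\in\xi\}.$$
Components of zero entropy contribute nothing to $h_\mu(f,\xi')$. By concavity, $h_\mu(f,\xi')$ is thus at most the Shannon entropy of $\xi'$ for the probability $\mu_+/\mu_+(M)$. Since $\sharp\xi'\le\sharp\xi+1$ and $\mu_+(M\setminus W)<\kappa$, we can fix $\kappa$ in advance so that $h_\mu(f,\xi')<\gamma$.

Choose $\eta<\min\{\rho,\eps,1/q\}$ such that the closed $\eta$-neighborhood of $W$ lies in $U$. As $\mu$ is not periodic, we can also require that it be more than $4\eta$ away from the measures on the saddles used in $\Delta^s$ and $\Delta^u$.

We work with times $n=qk$, and call the intervals $[jk,(j+1)k)$, $0\le j<q$, \emph{blocks}. Subtracting two Birkhoff sums shows that $f^{jk}\cG_n(\delta)\subset\cG_k(2q\delta)$. Choose $\delta<\eta/(2q)$ so small that, for large $k$, we have $S_k(2q\delta,5\rho)\le e^{(s+\gamma)k}$ and the set $\cG_n(\delta)$ has at most $e^{\gamma n}$ $\xi'$-words on $[0,n)$. The latter is possible by Lemma \ref{words}.

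Since $s(\eps)>s-\gamma$, there are arbitrarily large $k$ for which $\cG_n(\delta)$ has at least $e^{(s-\gamma)n}$ $\xi$-words on $[0,n)$. Here one starts from $\delta/2$ and rounds the length down to a multiple of $q$, losing a bounded factor. Fix such a $k\ge T$, large enough for the estimates below. Selecting the most popular $\xi'$-word, we obtain $E\subset\cG_n(\delta)$ with
$$\sharp E\ge e^{(s-2\gamma)n},$$
whose points have distinct $\xi$-words and a common $\xi'$-word. From now on, ``word'' means $\xi$-word. We have $\gamma n\le sk/20$ and the following properties.

\begin{enumerate}
\item[(a)] If the words of $x,x'\in E$ differ at time $i$, then $f^ix,f^ix'\in W$ and $d(f^ix,f^ix')>5\rho$.
\item[(b)] On each block, $E$ has at most $e^{(s+\gamma)k}$ words, and the empirical measure of each $x\in E$ is within $\eta$ of $\mu$.
\item[(c)] An orbit segment of length at least $k$ whose empirical measure is within $3\eta$ of $\mu$ neither starts in $\bigcup_{i\ge0}f^i\Delta^s$ nor ends in $\bigcup_{i\ge0}f^{-i}\Delta^u$.
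\item[(d)] For $0\le i\le k$, the image under $f^i$ of a unit curve is a union of at most $e^{Hk}$ unit curves.
\end{enumerate}
Property (a) holds because the $\xi'$-word is common, and (b) follows from (a) and the choice of $\delta$. For (c), such segments would have empirical measures uniformly close to a measure on one of the saddles. For (d), cover $M$ by $e^{(\htop(f)+\gamma)k}$ balls $B_k(\cdot,\eps_0)$ and use Theorem \ref{Yomdin}. Below, $C$ denotes constants independent of $k$.

\medskip\noindent\textbf{Step 1: stable continua.}
By (b), the set $f^kE$ is covered by $e^{(s+\gamma)(n-k)}$ balls $B_{n-k}(\cdot,\eps_0)$. Cover $M$ by finitely many unit squares and apply Theorem \ref{Yomdin}. Then $f^kE$ is covered by at most $Ce^{(s+2\gamma)(n-k)}$ continua of $d_{n-k}$-diameter at most $\eta$. Assign to each $x\in E$ one of them, $C_x\ni f^kx$.

The number of continua divided by $\sharp E$ is at most $Ce^{4\gamma n-sk}<1/2$. So the set $E'$ of points that share their continuum with another point has $\sharp E'\ge\sharp E/2$.

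If $C_x=C_{x'}$ with $x\ne x'$, then by (a) their words agree on $[k,n)$. They must differ at some time $i<k$. By (a), the continuum $f^{i-k}C_x$ meets $W$ and has diameter greater than $5\rho$. By (b) and (c) it avoids $\Delta^s$. Thus it can serve as $\Gamma^s$ in Proposition \ref{crossing}.

\medskip\noindent\textbf{Step 2: unstable continua reproduce.}
Call a continuum \emph{admissible} if it has diameter at least $\rho$, meets $U$, avoids $\Delta^u$, and is a union of at most $e^{Hk}$ unit curves. Admissible continua exist for large $k$. Indeed $\Delta^u$ is a finite union of disjoint arcs, so its complement is connected and dense and contains a suitable smooth curve.

\smallskip\noindent\textbf{Claim.} \emph{Every admissible $\Gamma$ contains at least $e^{(s(q-J)-7H)k}$ compact sets $\Gamma_i$, with times $qk/2\le t_i\le(q+1)k$, such that:}
\begin{enumerate}
\item[(i)] \emph{$f^{t_i}\Gamma_i$ is admissible;}
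\item[(ii)] \emph{$D(\cE_{t_i}(y),\mu)\le9/q$ for all $y\in\Gamma_i$;}
\item[(iii)] \emph{points of distinct $\Gamma_i$ are $(\min_it_i,\rho)$-separated.}
\end{enumerate}

\begin{proof}
By Step 1 and Proposition \ref{crossing}, for each $x\in E'$ there is $1\le a\le2k$ with $f^a\Gamma\cap C_x\ne\emptyset$. By (d), each $f^a\Gamma$ is a union of at most $e^{3Hk}$ unit curves. So there are a single $a$, a single unit curve $\sigma\subset f^a\Gamma$, and a set $Y\subset E'$ with
$$\sharp Y\ge\frac{\sharp E'}{2k\,e^{3Hk}}\ge e^{sn-4Hk},$$
such that for each $x\in Y$ we can pick $y_x\in\sigma\cap C_x$.

For $2\le j\le q$ let $N_j$ be the number of words of $Y$ on $[k,jk)$. Apply (b) to the $j-1$ blocks inside this interval for an upper bound, and to the other $q-j+1$ blocks for a lower bound. This gives
\begin{equation}\label{Nj}
e^{sjk-6Hk}\le N_j\le e^{sjk}.
\end{equation}
Hence $N_q/N_{q-J}\ge e^{(sJ-6H)k}\ge e^{sJk/2}$. So some $j$ with $q-J\le j<q$ satisfies
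$$N_{j+1}\ge e^{sk/2}N_j.$$
Put $m=(j-1)k$, and let $Y'\subset Y$ contain one point for each of the $N_{j+1}$ words on $[k,(j+1)k)$.

The points $y_x$ for which $x$ has a given word on $[k,jk)$ lie in one ball $B_m(\cdot,\eps+\eta)$. By Theorem \ref{Yomdin}, all the $y_x$ are covered by at most $CN_je^{\gamma n}\le N_{j+1}/2$ subcurves of $\sigma$, each of $d_m$-diameter at most $\eta$ and mapped by $f^m$ onto a unit curve. Assign to each $x\in Y'$ one of them, $\sigma_x\ni y_x$. Every $y\in\sigma_x$ satisfies
\begin{equation}\label{follow}
d_m(y,f^kx)\le2\eta,\qquad D(\cE_m(y),\mu)\le3\eta.
\end{equation}

At least half of the points $x\in Y'$ share their curve with another $x'\in Y'$. By \eqref{follow} and (a), the words of $x$ and $x'$ then agree on $[k,jk)$. So they differ at a time $jk+b$ with $0\le b<k$. The curve $f^{m+b}\sigma_x$ passes within $\eta$ of both $f^{jk+b}x$ and $f^{jk+b}x'$. By (a), it meets $U$ and has diameter greater than $3\rho$. It avoids $\Delta^u$ by \eqref{follow} and (c). By (d), it is admissible.

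Among these points $x$ keep one for each word on $[k,jk)$. By (b) and \eqref{Nj}, the number kept is at least
$$\tfrac12N_{j+1}e^{-(s+\gamma)k}\ge e^{(s(q-J)-7H)k}.$$
For each of them take the set $f^{-a}\sigma_x\subset\Gamma$ and the time $t=a+m+b$. Then $qk/2\le t\le(q+1)k$ and (i) holds. By \eqref{follow}, the distance in (ii) is at most $3\eta+3k/t\le9/q$. By (a) and \eqref{follow}, points of two different sets are more than $5\rho-4\eta>\rho$ apart at some time in $[a,a+m)$. This is (iii).
\end{proof}

\noindent\textbf{Step 3: ergodic measures.}
Apply the Claim to one admissible continuum, then to each $f^{t_i}\Gamma_i$, and so on. By compactness, every infinite sequence of choices is followed by some point $y$. The forward orbit of $y$ splits into segments of length at most $(q+1)k$ that satisfy (ii). With $N=2q(q+1)k$, it follows that $y$ belongs to
$$\Omega=\{y\mid D(\cE_N(f^iy),\mu)\le10/q\ \text{ for all }i\ge0\}.$$
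This set is compact and forward invariant. By (iii), sequences that differ within their first $g$ choices give $(g(q+1)k,\rho)$-separated points. Therefore
$$\htop(f|_\Omega)\ge\frac{s(q-J)-7H}{q+1}.$$
The variational principle gives an ergodic $\nu$ on $\Omega$ whose entropy is at least this bound minus $1/q$. Since $\nu=\int\cE_N(y)\,d\nu(y)$, we have $D(\nu,\mu)\le10/q$. The numbers $H$ and $J$ do not depend on $q$, so letting $q\to\infty$ gives $\herg_\mu(f)\ge s$. \qed

\subsection{Proofs of Theorem \ref{surface} and Theorem \ref{surface set}}

\begin{proof}[Proof of Theorem \ref{surface}]
By Theorem \ref{closing}, it remains to prove the lower bound when $\herg_\mu(f)>0$. Take ergodic $\nu_k\to\mu$ with $h_{\nu_k}(f)\to\herg_\mu(f)$. By Theorem \ref{BCS}(1), a subsequence lies in a single $\cM(\cO)$. Theorem \ref{gluing} and \eqref{tail} give $\htop(f,G_\mu)\ge\herg_\mu(f)-h^*(f,\eps)$. Let $\eps\to0$.
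\end{proof}

\begin{proof}[Proof of Theorem \ref{surface set}]
Let $x\in G_K$. All measures of $K$ are supported on the limit set $L$ of the forward orbit of $x$. By Theorem \ref{main}, it suffices to show that any two ergodic measures $\nu_1\sim\cO_1$ and $\nu_2\sim\cO_2$ of positive entropy on $L$ are related.

Lemma \ref{grids} gives two grids, avoiding both saddles, whose cores meet $L$. By Lemmas \ref{connect} and \ref{inclination}, $W^u(\cO_1)$ contains arcs arbitrarily Hausdorff-close to $W^u_{\loc}(p)$, where $p\in\cO_2$. The saddle $\cO_2$ has transverse homoclinic points, so it lies in an infinite horseshoe $X$. A sufficiently close arc meets $W^s_{\loc}(y)$ for all $y\in X$ near $p$. By Theorem \ref{BCS}(2), one of these intersections is transverse. Since $W^s(\cO_2)$ accumulates on that leaf in the $C^1$ topology, $W^u(\cO_1)$ meets $W^s(\cO_2)$ transversally. Exchanging the indices completes the proof.
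\end{proof}

\section{On the failure of the variational equality}

Both examples come from changing the speed of orbits near a fixed point of an affine horseshoe.

\subsection{A horseshoe with a delay}
Fix a large $\lambda$. Put $(a_0,a_1,a_2)=(0,1,2)$ and $(b_0,b_1,b_2)=(0,1,6)$. In the square $S=[-7,7]^2$ consider the strips $S_i=\{(u,v)\in S\mid|u-a_i|\le7/\lambda\}$, and define
$$f_0(u,v)=\begin{cases}(\lambda u,\ \lambda^{-2}v)&\text{on }S_0,\\(-\lambda(u-1),\ 1-v/\lambda)&\text{on }S_1,\\(\lambda(u-2),\ 6+v/\lambda)&\text{on }S_2.\end{cases}$$
This is the usual zigzag horseshoe with three branches, and $f_0(S_i)$ is a horizontal strip at height $b_i$. It extends to a $C^\infty$ diffeomorphism of the sphere such that $S\cap f_0^{-1}S=S_0\cup S_1\cup S_2$ and no orbit that leaves $S$ returns to it. Let $\mathfrak m$ be the $(\frac12,\frac12)$-Bernoulli measure on the orbits that stay in $S_1\cup S_2$.

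On $S_0$, the map $f_0$ is the time-one map of $\mathbf X=\log\lambda\,(u\partial_u-2v\partial_v)$. In the positive quadrant use the coordinates $t=\log_\lambda u$ and $c=u^2v$, so that $\mathbf X=\partial_t$. Put $c_0=\lambda^{-20}$ and
$$\Pi=\{-7\le t\le-3,\ c_0/2\le c\le2c_0\}.$$
Let $g\ge0$ be a $C^r$ or $C^\infty$ function equal to $1$ outside $\Pi$. Define $f$ to be the time-one map of $g\mathbf X$ on $S_0$, and $f_0$ elsewhere. The two maps differ only on a compact subset of the interior of $S_0$. So $f$ is a diffeomorphism, as smooth as $g$, with $f(S_0)=f_0(S_0)$, and orbits that leave $S$ still never return.

The \emph{delay} on the flow line $c$ is $\tau(c)=\int(1/g(t,c)-1)\,dt$. A \emph{passage} is a run of iterates in $S_0$ that is preceded and followed by iterates in $S_1\cup S_2$. Let $m$ be its length, $(u,v)$ its first point, and $(u',v')=f^m(u,v)$. Then $u,v>0$, $c=u^2v=u'^2v'$ and $u'=\lambda^{m-\tau(c)}u$. We shall prescribe delays of the form
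\begin{equation}\label{delay}
\tau(c)=L+\tfrac12\log_\lambda\big(c/\Phi(c)\big),\qquad L\in\mathbb N,
\end{equation}
for which
\begin{equation}\label{passage}
u'^2v=\lambda^{2(m-L)}\Phi(c).
\end{equation}
Since $v$ records the past itinerary and $u'$ the future one, this ties them together.

Let $w\in\{1,2\}^{\mathbb N}$ with $w_1=1$. Let $I^u_k$ be the interval of $u$-coordinates of the points whose itinerary begins with $w_1\cdots w_k$. Let $I^s_k$ be the interval of $v$-coordinates of the points that have just followed $w_k\cdots w_1$. These intervals have length $14\lambda^{-k}$ and shrink to points $u_w,v_w=1+O(1/\lambda)$. Put $\Phi_w=u_w^2v_w$.

\begin{Lem}\label{forcing}
For large $\lambda$ and all $k\ge1$:
\begin{enumerate}
\item If $u'\in I^u_k$ and $v\in I^s_k$, then $|u'^2v-\Phi_w|\le50\lambda^{-k}$.
\item Consider a passage of a full orbit contained in $S$. If \eqref{delay} holds and $|\Phi(c)-\Phi_w|\le200\lambda^{-k}$, then $m=L$, $u'\in I^u_k$ and $v\in I^s_k$.
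\end{enumerate}
\end{Lem}
\begin{proof}
The gradient of $u'^2v$ on $I^u_1\times I^s_1$ is $(2,1)+O(1/\lambda)$, which gives (1).

In (2), $u'^2v$ is within $O(1/\lambda)$ of $1$, $4$, $6$ or $24$, according to the symbols on the two sides of the passage. By \eqref{passage}, $m=L$ and both symbols are $1$. Suppose that $u'\in I^u_{j-1}$ and $v\in I^s_{j-1}$, where $2\le j\le k$. Let $i$ and $i'$ be the $j$th symbols after and before the passage. Then
$$u'^2v-\Phi_w=\lambda^{1-j}\big(\pm2(a_i-a_{w_j})\pm(b_{i'}-b_{w_j})+O(1/\lambda)\big).$$
The first term in the bracket has modulus $0$, $2$ or $4$, and the second has modulus $0$, $1$, $5$ or $6$. Unless $i=i'=w_j$, we get $|u'^2v-\Phi_w|\ge\frac12\lambda^{1-k}>200\lambda^{-k}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{example r}}
Take $w=111\cdots$, so that $p=(u_w,v_w)$ is a fixed point. For $n\ge n_0$, with $n_0$ large, choose disjoint intervals $J_n$ of length comparable to $n^{-2}$ that converge to $c_0$. Let $\chi_n$ be a rescaled copy of a fixed bump function, supported in $J_n$ and equal to $1$ on its middle third $J_n'$. Put $N_n=\lambda^{n/(r+1)}$ and
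$$\Phi(c)=\Phi_w+\sum_{n\ge n_0}100\lambda^{-n}\chi_n(c)\sin(N_nc).$$
The $n$th term has $C^r$ norm $O(\lambda^{-n/(r+1)})$, so $\Phi$ is $C^r$. Define $\tau$ by \eqref{delay} with $L=12$; it is close to $2$. We realize this delay near $c_0$ by $1/g=1+\tau(c)\psi(t,c)$, where $\psi\ge0$ is smooth, supported in $\Pi$, and has $\int\psi\,dt=1$ for $c$ near $c_0$.

\smallskip\noindent\emph{Hyperbolic branches.}
A \emph{lap of level $n$} is an interval in $J_n'$ on which $\sin(N_nc)$ increases from $-1$ to $1$. Their number $A_n$ is comparable to $n^{-2}N_n$. Each lap defines a \emph{branch} of length $\ell=2n+12$: the orbit segments from $(u_0,v_0)\in S$ to $(u_1,v_1)\in S$ with itinerary $1^n0^{12}1^n$ and with $c$ in the lap.

Any $(u_1,v_0)\in S$ determines exactly one such segment, through
\begin{gather*}
u'=u_w+(-\lambda)^{-n}(u_1-u_w),\qquad v=v_w+(-\lambda)^{-n}(v_0-v_w),\qquad\Phi(c)=u'^2v,\\
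u_0=u_w+(-\lambda)^{-n}\big(\sqrt{c/v}-u_w\big),\qquad v_1=v_w+(-\lambda)^{-n}\big(c/u'^2-v_w\big).
\end{gather*}
Indeed, by Lemma \ref{forcing}(1) the equation for $c$ has a unique solution in the lap, and there $\Phi'(c)\ge80\lambda^{-n}N_n$. It follows that $(u_1,v_0)\mapsto(u_0,v_1)$ has derivative $O(\lambda^{-n})$. For large $n_0$ it therefore contracts the maximum norm by a factor at most $\lambda^{-\ell/3}$. The same is true of the two branches of length $\ell=1$ given by $S_1$ and $S_2$, which we add to the family.

By the contraction principle, every two-sided sequence $(e_i)$ of branches is realized by a unique orbit, which depends continuously on the sequence. The contraction also shows that each branch maps the cone $|dv|\le|du|$ into $|dv|\le\lambda^{-1/3}|du|$ and expands its vectors by at least $\lambda^{\ell/3}$. The symmetric statement holds for the inverse. So these orbits carry an invariant splitting $E^s\oplus E^u$ whose angle is bounded below at the junctions of branches.

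\smallskip\noindent\emph{The measure $\omega$.}
Let $\mathbb P$ be a Bernoulli measure on sequences of branches, with all weights positive and finite mean length. Spreading its image along the branches gives an ergodic measure $\omega$, whose exponents have modulus at least $\beta=\frac13\log\lambda$. Take $\beta_1=\beta_2=\beta$ and any small $\epsilon$ in Definition \ref{Pesin}. We claim that every orbit made of branches of length at most $B$ lies in $\tL$.

Let $\Sigma_B$ be the set of sequences with $\ell(e_i)\le B+\epsilon'|i|$ for all $i$. For such a sequence, the orbit segment between times $t$ and $t\pm n$ consists of complete branches and at most $2B+\epsilon'(2|t|+n)$ other steps. Moreover, time $t$ is within $B+\epsilon'|t|$ of a junction. Hence, if $\epsilon'$ is small in terms of $\epsilon$ and $f$, the points at time $0$ of all these orbits lie in one block $\Lambda_l$.

Since the mean length is finite, $\prod_i\mathbb P(\ell\le B+\epsilon'|i|)>0$. So every cylinder formed by branches of length at most $B$ meets $\Sigma_B$ in positive measure. By continuity, every sequence of such branches gives a point of $\supp(\omega|_{\Lambda_l})$. As $\tL$ is invariant, the claim follows.

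\smallskip\noindent\emph{The set $K$.}
Let $\nu_n$ be the invariant measure obtained by choosing branches of level $n$ uniformly and independently. Its support is a disjoint union of $2n+12$ compact sets, distinguished by the position in the periodic itinerary and cyclically permuted by $f$. The return map to each is a full shift on $A_n$ symbols. Thus
$$\nu_n\to\delta_p,\qquad h_{\nu_n}(f)=\frac{\log A_n}{2n+12}\to\frac{\log\lambda}{2r+2}.$$
The diameters of these compact sets tend to $0$ uniformly. Indeed, the first points of passages converge to $(\sqrt{c_0/v_w},v_w)$, and a passage lasts only $12$ steps. Between two passages, differences in $u$ are largest at the end and differences in $v$ are largest at the beginning.

Choose periodic measures $\pi_n\to\mathfrak m$ supported in $S_1\cup S_2$, and put
$$\mu_n=\tfrac12(\nu_n+\pi_n),\qquad\mu_\infty=\tfrac12(\delta_p+\mathfrak m),\qquad K=\{\mu_\infty\}\cup\bigcup_{n\ge n_0}[\mu_n,\mu_{n+1}],$$
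where brackets denote line segments. Then $K$ is a compact connected subset of $\cM_{inv}(\tL,f)$. Entropy is affine, so $\inf_Kh_\mu(f)>0$.

Given $\eps$, for large $n$ the support of $\mu_n$ consists of finitely many disjoint compact sets of diameter less than $\eps$, permuted by $f$. Placing each in the interior of an atom shows that $h_{\mu_n}(f,\eps)=0$. By Proposition \ref{upper}, $\htop(f,G_K)=0$. \qed

\begin{Rem}
In this example $\herg_{\delta_p}(f)>0=\htop(f,G_{\delta_p})$. So Theorem \ref{surface} also fails in every finite regularity.
\end{Rem}

\subsection{Proof of Theorem \ref{example infty}}
We create two fixed points $z_1,z_2$ in $\Pi$. An orbit will be able to stay much longer near $z_1$ than near $z_2$ only if it then follows a prescribed word.

Let $w$ be generic for the $(\frac12,\frac12)$-Bernoulli measure, with $w_1=1$. For large $n$ put $L_n=2^{n^2}$ and $J_n=c_0+[2^{-n},\frac32\cdot2^{-n}]$. Let $J_n'$ and $\chi_n$ be defined from $J_n$ as before, with $0\le\chi_n\le1$. On $J_n$ let $\Phi$ increase affinely from $\Phi_w-200\lambda^{-L_n}$ to $\Phi_w+200\lambda^{-L_n}$, and define $\tau$ by \eqref{delay} with $L=L_n$.

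Between consecutive intervals, interpolate $1/\tau$ with rescaled cutoff functions. Its $j$th derivative on $c_0+[2^{-n},2^{1-n}]$ is then $O(2^{jn-(n-1)^2})$. For $c<c_0$ put $1/\tau=e^{-1/(c_0-c)}$. Let $\vartheta=2+\sum_n(n-2)\chi_n$, and split the delay as
$$\tau=\tau_1+\tau_2,\qquad\tau_2=\tau/\vartheta.$$
Thus $\tau_1=\tau_2$ outside $\bigcup J_n$, while $\tau_2=\tau/n$ on $J_n'$. The $j$th derivative of $\vartheta$ on $J_n$ is $O(n2^{jn})$. So $1/\tau_1$ and $1/\tau_2$ are $C^\infty$ near $c_0$, and vanish only at $c_0$.

To realize these delays, take a smooth $\psi:\mathbb R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ near $0$. For $a>0$, the speed $1-\psi(t)+\psi(t)(t^2+a^2)$ produces the delay $\pi/a+\phi(a)$, with $\phi$ smooth at $0$. The reciprocal $e$ of this delay is a smooth local coordinate at $a=0$. So we may write this speed as $g_e(t)$, which is smooth in $(e,t)$. For $c$ near $c_0$ put
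$$g(t,c)=g_{1/\tau_1(c)}(t+6)\,g_{1/\tau_2(c)}(t+4),$$
and interpolate to $1$ for other $c$. Then $f$ is $C^\infty$. The zeros of $g$ are fixed points $z_1=(-6,c_0)$ and $z_2=(-4,c_0)$, in the coordinates $(t,c)$.

Let $U_i$ be any small closed rectangle around $z_i$. A passage with $c$ close to $c_0$ visits $U_i$ exactly $\tau_i(c)+O(1)$ times. Other passages visit it $O(1)$ times. Put
$$\mu=\tfrac34\mathfrak m+\tfrac14\delta_{z_1},\qquad\text{so that }h_\mu(f)=\tfrac34\log2.$$
By Theorem \ref{surface}, it suffices to prove
$$\tfrac14\log2\le\herg_\mu(f)\le\tfrac12\log2.$$

\smallskip\noindent\emph{Lower bound.}
Call a curve in $S$ \emph{full} if it joins the two vertical sides. For any word in $\{1,2\}$, a full curve has a subcurve that follows this word and whose image is full. Starting from a full curve, follow an arbitrary word of length $L_n$ and then $w_{L_n}\cdots w_1$. On the resulting curve $v\in I^s_{L_n}$.

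Take a subcurve with $u>0$ on which $c$ runs through $J_n'$ from one end to the other. It stays in $S_0$ for $L_n$ steps, after which $u'^2v=\Phi(c)$. At its ends $\Phi-\Phi_w=\pm\frac{200}3\lambda^{-L_n}$. By Lemma \ref{forcing}(1), the two values of $u'$ at the ends lie on opposite sides of $I^u_{L_n}$. So a further subcurve follows $w_1\cdots w_{L_n}$ and becomes full again.

This cycle takes $4L_n$ steps and can be repeated indefinitely. By the law of large numbers, we can restrict the arbitrary word to a set of $2^{L_n-1}$ words whose statistics tend to those of $\mathfrak m$. The empirical measures of the cycles then tend uniformly to $\mu$ as $n\to\infty$. As in Step 3 of Section 5, we obtain ergodic measures tending to $\mu$ with entropies at least $\frac14\log2-o(1)$.

\smallskip\noindent\emph{Upper bound.}
Let $\nu\to\mu$ through ergodic measures. Then $\nu(S_1\cup S_2)\to\frac34$. So eventually $\nu$-almost every orbit stays in $S$ and all its visits to $S_0$ belong to passages. Passages begin with frequency $\nu((S_1\cup S_2)\cap f^{-1}S_0)=o(1)$.

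Call a passage \emph{marked} if $c\in\bigcup J_n$. In an unmarked passage, the number of visits to $U_1$ exceeds the number of visits to $U_2$ by at most a constant. Since $\nu(U_1)\to\frac14$ and $\nu(U_2)\to0$, marked passages occupy a fraction at least $\frac14-o(1)$ of the time.

By Lemma \ref{forcing}(2), a marked passage of length $L$ is followed by the word $w_1\cdots w_L$. These words contain no $0$, so they do not overlap. They too occupy a fraction at least $\frac14-o(1)$ of the time.

Let $\cP$ be the partition, modulo $\nu$, into $S_1$, $S_2$, the points of marked passages and the points of unmarked passages. Let $\cP'$ be obtained by merging $S_1$ and $S_2$. The $\cP'$-itinerary changes letter with frequency $o(1)$, so $h_\nu(f,\cP')=o(1)$. The full $\cP'$-itinerary determines the atom of $\cP$, except on a set of measure at most $\frac34-\frac14+o(1)$, where it leaves two choices. Hence
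$$h_\nu(f,\cP_0)\le h_\nu(f,\cP)\le\tfrac12\log2+o(1),$$
where $\cP_0$ consists of $S_0,S_1,S_2$ and the rest of the sphere.

Finally, take $\xi$ with $\diam\xi\le\eps$ and $\mu(\partial\xi)=0$. By \eqref{tail},
$$h_\nu(f)\le h_\nu(f,\cP_0)+H_\nu\Big(\xi\ \Big|\bigvee_{|j|\le N}f^j\cP_0\Big)+h^*(f,\eps).$$
As $\mu(\partial\cP_0)=0$, the middle term converges to its value at $\mu$. That value tends to $0$ as $N\to\infty$, because $\cP_0$ is a generator for $\mu$. Letting $\eps\to0$ gives $\herg_\mu(f)\le\frac12\log2$. \qed

\end{document}
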